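# A short proof that complicated amalgamations of Heegaard splittings are unstabilized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman proved that amalgamating unstabilized, boundary-unstabilized Heegaard splittings along a sufficiently complicated gluing gives an unstabilized splitting. We give a short proof using Morse functions and classical 3-manifold topology. The main observation is that a level surface can be compressed by a local change of the function that preserves its Heegaard splitting.

## 1. Introduction

Let $M_1,M_2$ be compact, connected, orientable, irreducible 3-manifolds with incompressible boundary, neither an $I$-bundle. Glue them along a boundary component $F$ by a homeomorphism $\phi$, and call the result $M$.

Choose a connected essential surface $Q_i\subset M_i$ that meets $F$ and has maximal Euler characteristic. *Essential* means two-sided, incompressible, $\partial$-incompressible and not a disc. Put
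$$\gamma_i=Q_i\cap F,\qquad q=1-\chi(Q_1)-\chi(Q_2),\qquad d(\phi)=d(\gamma_1,\gamma_2).$$
Here $d$ is the least distance between components in the curve graph of $F$, or in the Farey graph if $F$ is a torus.

**Theorem.** *Let $H_i$ be a Heegaard splitting of $M_i$ that is neither stabilized nor boundary-stabilized along $F$. Let $H$ be their amalgamation, of genus $g=g(H_1)+g(H_2)-g(F)$. If*
$$d(\phi)\ge 60(g+1)+4\log_2 q,$$
*then $H$ is unstabilized.*

The main theorem of Bachman's paper [B1, Theorem 7.1] has the hypothesis $d(\phi)\ge Cg$, for a constant $C$ depending linearly on $q$. Our statement gives it with $C=120q$.

### Previous work

Some condition on the gluing is necessary [SW]. Lackenby [La], Souto [So] and Li [Li] showed that, for complicated gluings, low genus splittings are amalgamations. This settles the case where both $H_i$ have minimal genus.

The only proof of the general case that I know is Bachman's, published in [B2]. It rests on his theory of sequences of generalized Heegaard splittings and critical surfaces [B3], on topological index theory [B4], and on his barrier theorem [B5]. The analogue for connected sums is Gordon's conjecture, proved by Bachman [B3] and by Qiu and Scharlemann [QS].

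### What is new

The proof below uses none of these results, and no thin position or strong irreducibility. The required distance grows only logarithmically in $q$. The numerical constants are not optimized, and for small $q$ they are larger than those in [B5].

If $H$ were stabilized, there would be a path of Morse functions from one that has $F$ as a level to one that displays the stabilization. A *cut* is a local change of a function that preserves its splitting and makes a copy of $F$ level. Two cuts with disjoint supports can be made simultaneously, and then compared using the classification of splittings of $F\times I$. Large distance supplies two such cuts at every moment. So the hypotheses on $H_1,H_2$ propagate along the path, which is a contradiction.

The new ingredients are the local change (Lemmas 1 and 2), the comparison of disjoint cuts (Lemma 4), and the anchors of Lemma 8. Lemma 2 is a local version of the known fact that a Heegaard surface is an amalgamation along any surface obtained by compressing it; see [J]. Lemma 5 follows Johnson's spanning and splitting dichotomy [J]. Lemma 7 adapts Li's count of parallel arcs [Li].

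### Classical results used

Besides basic Morse theory, transversality and the loop theorem, we use the following.

* **(C1)** [ST] A Heegaard splitting of $F\times I$ is stabilized, or horizontal, or consists of two horizontal surfaces joined by a vertical tube. Amalgamating with it, respectively, gives a stabilized splitting, changes nothing, or boundary-stabilizes.
* **(C2)** [W1] In $F\times I$, closed incompressible surfaces are isotopic to horizontal ones, and incompressible annuli joining the ends are isotopic to vertical ones. Two disjoint surfaces in $M$ isotopic to $F$ cobound a product.
* **(C3)** [JS, Jo] Every essential singular annulus in $M_i$ is properly homotopic into the characteristic submanifold. This is a union of $I$-bundles and Seifert pieces with essential frontier. A singular annulus is *essential* if it is $\pi_1$-injective and its spanning arc is not homotopic rel endpoints into the boundary.
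* **(C4)** [H, Lemma 2.1] Essential simple curves on $F$ satisfy $d(\alpha,\beta)\le 2+2\log_2\max\{1,i(\alpha,\beta)\}$. The same bound holds in the Farey graph.

## 2. Local changes of a Morse function

Let $N$ be a compact connected orientable 3-manifold. Our Morse functions $f$ are locally constant on $\partial N$ and have no critical points there. Closeness of functions is in the $C^\infty$ sense.

Take an upward gradient-like field with no trajectory from a critical point of index $\ge2$ to one of index $\le1$. Let $\Gamma$ be the union of the ascending manifolds of the points of index $\ge2$ and the boundary components where $f$ increases outward. We can reorder the critical and boundary values, through Morse functions and keeping the field, until a regular level bounds a regular neighbourhood of $\Gamma$. That level is a Heegaard surface $H(f)$, and every splitting arises in this way; see [Lau, §§1–2]. The following facts are standard.

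* **(M1)** Up to isotopy, $H(f)=H(-f)$ is independent of the field and constant along paths of Morse functions. Indeed, the condition on the field holds throughout a generic path.
* **(M2)** A regular level has total genus at most that of $H(f)$. Indeed, after finitely many punctures the flow embeds it in $H(f)$.
* **(M3)** If a nonsingular component of a level separates $N$ into $N_1$ and $N_2$, then $H(f)$ is the amalgamation of $H(f|N_1)$ and $H(f|N_2)$. This is the handle description of amalgamation [Sc].

**Definition.** Suppose Morse functions $f,f'$ agree outside a compact set $Z\subset\operatorname{int}N$. The change $f\to f'$ is *harmless in $Z$* if the following holds. Whenever $h$ is a Morse function on a compact connected submanifold containing $Z$ in its interior, and $h=f$ near $Z$, replacing $h$ by $f'$ on $Z$ preserves $H(h)$.

Harmless changes can be composed, and $Z$ can be enlarged. Small perturbations are harmless by (M1).

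Let $\rho(\zeta)=\exp(-\zeta^2/(1-\zeta^2))$ for $|\zeta|<1$, and let $\rho=0$ otherwise. Its only critical point in $(-1,1)$ is the nondegenerate maximum $\rho(0)=1$. Near $\pm1$ it satisfies $\rho''\ge|\rho'|$.

**Lemma 1 (raising).** *Let $D\subset\operatorname{int}N$ be a disc missing the critical points of $f$, and put $u=f|D$. Let $\psi\ge0$ be a smooth function on $D$ with support $E\subset\operatorname{int}D$. Suppose that, in $E$:*

* *the critical points of $u$ are nondegenerate minima or saddles;*
* *the critical points of $u+\psi$ are nondegenerate minima;*
* *$\psi>0$ at all these points.*

*In tubular coordinates $(x,z)$ about $D$, put*
$$f_\varepsilon(x,z)=f(x,z)+\rho(z/\varepsilon)\psi(x).$$
*Given a compact neighbourhood $Z$ of $E$, for all small $\varepsilon$ the function $f_\varepsilon$ is Morse and $f\to f_\varepsilon$ is harmless in $Z$.*

*Proof.* We first show that the new critical points have index at most 1. In the coordinate $\zeta=z/\varepsilon$, the functions $f_\varepsilon$ converge smoothly on $E\times[-1,1]$ to $u+\rho\psi$. At a critical point of this limit,
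$$du+\rho\,d\psi=0,\qquad \rho'\psi=0.$$
If $\psi=0$ there, then $d\psi=0$ and so $du=0$, contrary to hypothesis. Thus $\rho'=0$, and there are two cases.

(a) $\zeta=0$, and $x$ is critical for $u+\psi$. This critical point is nondegenerate of index 1. It gives exactly one nearby critical point of $f_\varepsilon$, also of index 1.

(b) $\zeta=\pm1$, and $x$ is critical for $u$, so that $f_z\ne0$. At any nearby critical point of $f_\varepsilon$ we have $|\rho'|\psi/\varepsilon=|f_z|$. Consider the Hessian there in the coordinates $(x,z)$. Its $xx$ block tends to the Hessian of $u$, and its mixed entries are bounded. Its $zz$ entry is
$$f_{zz}+\rho''\psi/\varepsilon^2\ \ge\ f_{zz}+|f_z|/\varepsilon\ \longrightarrow\ +\infty.$$
So this critical point is nondegenerate, with the index of $u$ at $x$.

Now let $h$ be as in the definition of harmless, and define $h_\varepsilon$ by the same formula. We find a set $\Gamma$ for $h$ that misses $E$. Near each critical point of $u$ in $E$, use the coordinates $x$ and $w=h-u(x)$, and put
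$$\xi=\nabla u+w^2\partial_w.$$
Extend $\xi$ to a field that is tangent to $D$ near $E$ and gradient-like for $h$, apart from these extra zeros.

By tangency, the trajectories meeting $E$ fill a set of measure zero. So do those converging upward to an extra zero, because $u$ has no maximum in $E$. Perturb $\xi$ just above the index 2 points, working from the highest down. We can thus arrange that their ascending trajectories miss $E$ and end at maxima of $h$ or on the boundary. The resulting compact set $\Gamma$ misses $E$.

For very small $\varepsilon$, the functions $h$ and $h_\varepsilon$ agree near $\Gamma$ and have the same critical points of index $\ge2$. The field near $\Gamma$ extends to a gradient-like field for each of them. Hence $H(h_\varepsilon)=H(h)$. By (M1) this persists over the whole range of small $\varepsilon$ in which $f_\varepsilon$ is Morse, and that range does not depend on $h$. ∎

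**Lemma 2 (compressing a level).** *Let a disc $D\subset\operatorname{int}N$ meet a regular level $f^{-1}(t)$ transversally, exactly in $\partial D$. Suppose $f<t$ on $\operatorname{int}D$. For $t'<t$ close to $t$, there is a harmless change, supported arbitrarily near a compact subset of $\operatorname{int}D$, after which:*

* *the level $t$ is unchanged, and $f>t'$ on $D$;*
* *$f^{-1}[t',t]$ contains exactly one critical point. It has index 1, and a perturbation of $D$ rel boundary is its ascending disc for some gradient-like field.*

*Thus the new level $t'$ is the old level $t$ surgered along $D$. The symmetric statement holds if $f>t$ on $\operatorname{int}D$.*

*Proof.* Perturb $f$ so that it has no critical point on $D$ and $u=f|D$ is Morse with distinct critical values.

Suppose $u$ has a saddle. Among the loops of the figure-eight level curves through saddles, take an innermost one. The disc $\delta$ that it bounds has exactly one interior critical point.

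If that point is a minimum, we cancel it with the saddle by raising $u$ near $\delta$. Explicitly, near $\delta$ there are coordinates in which $u=a(x)+y^2$, where $a$ has one local maximum followed by one local minimum. On an interval slightly larger than the projection of $\delta$, replace $a$ by $\tilde a\ge a$ with $\tilde a'>0$. Then replace $u$ by a function $\theta(x,y^2)\ge u$, equal to $u$ away from $\delta$, with $\theta(x,0)=\tilde a(x)$ and $\partial_2\theta>0$.

The new function $u+\psi$ has no critical point near $\delta$. At the two old critical points $d\psi\ne0$, so $\psi>0$. Lemma 1 therefore realizes the cancellation by a harmless change of $f$. If the interior point of $\delta$ is a maximum, apply the same argument to $-f$. In either case $f$ stays below $t$ where it is changed.

After finitely many steps, $u$ has a single critical point, a minimum. Choose $t'>\min u$ so that $[t',t]$ contains no critical value of $f$. Choose a function $\kappa$ with $\kappa'>0$ and $\kappa(y)\ge y$, equal to the identity near $t$, and with $\kappa(\min u)>t'$. Apply Lemma 1 with $u+\psi=\kappa\circ u$.

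The new critical points of type (b) have values near $\min u$, hence below $t'$. There is exactly one of type (a), and its value lies in $(t',t)$. Perturb $D$ to pass through it, by a perturbation that is small in the coordinates $(x,\zeta)$. On this disc the function has a nondegenerate minimum at that point and no other critical point. So the disc is its ascending disc for a suitable field. ∎

**Corollary 3.** *Suppose discs $D,D'$ as in Lemma 2 lie on opposite sides of a regular level, and their boundaries cross exactly once. Then $H(f)$ is stabilized.*

*Proof.* Apply Lemma 2 to both discs. We get critical points of indices 1 and 2 joined by a single, transverse trajectory. Make the field generic and reorder the critical values. The two points then give meridian discs on opposite sides of $H(f)$ that meet once. ∎

## 3. Cuts

From now on $f$ is a Morse function on $M$. A *cut* for $f$ consists of:

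* a compact connected set $Z\subset\operatorname{int}M$, its *support*;
* a change $f\to f'$ that is harmless in $Z$;
* a surface $T\subset Z$, isotopic to $F$, that is a nonsingular component of a level of $f'$.

The function $f'$ induces a Heegaard splitting on each side of $T$. The cut is *good* if neither splitting is stabilized or boundary-stabilized along $T$. Otherwise it is *bad*. We call this its *type*.

**Lemma 4.**

1. *Two cuts for $f$ with disjoint supports have the same type.*
2. *Given a cut for $f$ and a neighbourhood $U$ of its support, every function close enough to $f$ has a cut of the same type supported in $U$.*

*Proof.* (1) Make both changes. Each support lies on one side of the other cut's surface. By harmlessness, each change therefore preserves the two splittings belonging to the other cut.

We now have one function with two level surfaces $T,T'$. By (C2),
$$M=X\cup_T P\cup_{T'}Y,$$
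where $P$ is a product. Suppose the cut at $T$ is good. By (M3), the splitting of $P\cup Y$ is the amalgamation of those of $P$ and $Y$. By (C1), the splitting of $P$ must be horizontal. Amalgamating with it changes nothing, so the cut at $T'$ is good. The converse is symmetric.

(2) First perturb the nearby function within $U$ so that it equals $f$ near $Z$. Then make the given change. The result is close to $f'$ and equal to it near $T$. By (M1), it induces the same splittings on the two sides of $T$. ∎

**Lemma 5.** *Let $J$ be an open interval, and let $F\times J\subset M$ be a product whose fibres $F_r$ are isotopic to $F$. Suppose it supports no cut for $f$. Then there is a value $t$ such that, for almost every $r\in J$, the intersection $f^{-1}(t)\cap F_r$ is transverse and contains an essential circle of $F_r$.*

*Proof.* Say that $F_r$ is *below $t$* if $f<t$ outside some open disc in $F_r$. Define *above $t$* similarly. The set of $t$ for which some fibre is below $t$ is open and nonempty. So is the set for which some fibre is above $t$.

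Suppose these sets meet. Choose a generic common value $t$, with $F_r$ below it and $F_{r'}$ above it. These fibres are distinct, since two discs cannot cover $F$. Apply Lemma 2 repeatedly to innermost discs inside the two open discs, moving $t$ very slightly each time. Each step removes one circle of intersection. Eventually $f<t$ on all of $F_r$ and $f>t$ on all of $F_{r'}$.

The part of the level between these fibres is now a closed surface separating them. Compress it within that product, using Lemma 2, for as long as possible. It still separates the ends, so some component is not a sphere. This component is incompressible, and hence isotopic to $F$ by (C2). We have made a cut supported in $F\times J$, a contradiction.

So the two open sets are disjoint, and some $t$ lies in neither. By Sard's theorem, $f^{-1}(t)$ meets almost every fibre transversally. If all the circles in such a fibre were inessential, that fibre would be above or below $t$. ∎

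## 4. Controlling level circles

A *level circle* or *level arc* of a function on a surface is a component of a level containing no critical point. For an arc we also require transversality to the boundary. The aim of this section is to push $F$ into $M_i$ so that all its essential level circles are close to $\gamma_i$.

### Generic functions on $F$

Call a function on $F$ *mild* if each level contains at most three critical points, each of the form $\mathrm{const}\pm x^2\pm y^k$ with $2\le k\le4$. By multijet transversality, all members of a generic family with at most two parameters are mild.

**Lemma 6.** *Let $u$ be mild. There are a neighbourhood $\mathcal U$ of $u$, and a finite union $K$ of disjoint discs bounded by level circles of $u$, such that:*

1. *essential level circles of any two functions in $\mathcal U$ are at distance at most 9;*
2. *each regular level of a function in $\mathcal U$ has at most 12 inessential circles not contained in $K$.*

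*Proof.* Fix $t$, and surround the critical points in $u^{-1}(t)$ by small discs. Consider a regular level near $t$ of a function near $u$. Outside the discs it is a small perturbation of $u^{-1}(t)$. In each disc the function has the form $\pm x^2+p(y)$ with $p^{(k)}\ne0$, so the level has at most two arcs and two circles there.

Circles from two such levels can be made disjoint outside the discs, with at most four crossings in each disc. Their intersection number is at most 12, so their distance is at most 9 by (C4).

At most 12 components of such a level meet the discs. Every other inessential component is close to an inessential level circle in $u^{-1}(t)$. It therefore lies in a fixed, slightly larger disc bounded by a level circle of $u$.

Cover the range of $u$ by finitely many of these neighbourhoods of values $t$. Level circles of two close functions can meet only if their values are close, which gives (1). The finitely many larger discs are pairwise nested or disjoint, and their union is the set $K$ in (2). ∎

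### A distance bound

We may assume the following, at the cost of lowering $d(\phi)$ by at most 2.

> **(A)** Each boundary curve on $F$ of an essential singular annulus in $M_i$ can be homotoped off $\gamma_i$.

If no such annulus meets $F$, there is nothing to do. Otherwise (C3) gives an embedded essential annulus $A$, meeting $F$, whose boundary has this property. If $F$ is not contained in the characteristic submanifold, take a frontier annulus meeting $F$. If it is contained, then since $M_i$ is not an $I$-bundle, $F$ is a torus in a Seifert piece and essential annuli meet it only in the fibre slope. In that case take a vertical annulus.

By maximality $Q_i$ is then also an annulus, so each curve of $\gamma_i$ is within distance 1 of each curve of $A\cap F$. Replace $Q_i$ by $A$. This does not change $q$.

Put $R=24+2\log_2(gq)$. In the rest of this section, $Q$ denotes a *copy* of $Q_1$, meaning a surface properly isotopic to it in $M_1$, and $\gamma=Q\cap F$. Everything applies equally to $M_2$.

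**Lemma 7.** *Let $\Sigma\subset\operatorname{int}M$ be a closed orientable surface of total genus at most $g$, transverse to $F$, $Q$ and $\gamma$. Suppose that:*

1. *at most 8 points of $\Sigma\cap\gamma$ are ends of arcs of $\Sigma\cap Q$ that are inessential in $Q$;*
2. *every family of disjoint discs in $\Sigma$, bounded by circles of $\Sigma\cap F$ that meet $\gamma$, has at most 20 members.*

*Then every circle $\lambda\subset\Sigma\cap F$ that is essential in $F$ satisfies $d(\lambda,\gamma)\le R$.*

*Proof.* Let $n=i(\lambda,\gamma)$. By (C4) it suffices to show $n\le 8+1440gq$, since this is less than $2^{11}gq$. Suppose $n$ is larger.

Cut $\Sigma$ along the circles of $\Sigma\cap F$ that meet $\gamma$. Let $S$ be the piece adjoining $\lambda$ on the $M_1$ side. By (2), $-\chi(S)\le2g+18$.

Every point of $\lambda\cap\gamma$ is an end of an arc of $S\cap Q$. An essential arc of $Q$ is not homotopic rel endpoints into $F$, so if it lies in $S$ it is essential there too. These essential arcs form at most $6g+54\le60g$ bands of parallel arcs in $S$, and at most $3q$ bands in $Q$. Each band has two ends.

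Co-orient $\gamma$, and consider the oriented tree dual to its lifts in the universal cover of $F$. A lift $\tilde\lambda$ determines an axis, along which $\lambda$ translates by $n$ edges. For each edge in one period, choose a point where $\tilde\lambda$ crosses the corresponding lift of $\gamma$. These project to $n$ distinct points of $\lambda\cap\gamma$.

Discard the at most 8 points given by (1). For each remaining point, record its band end in $S$, its band end in $Q$, and the direction of its edge along the axis. There are at most $120g\cdot6q\cdot2=1440gq$ possibilities. So two points $x,y$ have the same data.

Their arcs cobound a rectangle in $S$ and a rectangle in $Q$. Together these form a singular annulus. One of its boundary curves is a loop $\omega$ that runs from $x$ to $y$ along $\lambda$ and returns along $\gamma$.

The corresponding deck transformation takes an edge of the axis to a different edge of the axis, pointing in the same direction. A tree automorphism that does this fixes no vertex. Hence $\omega$ cannot be homotoped off $\gamma$, and in particular it is nontrivial.

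The rectangle in $S$ has its boundary in $M_1$. Since $\pi_1M_1$ injects in $\pi_1M$, we may replace it by a singular disc in $M_1$. The annulus now lies in $M_1$. It is essential, because its spanning arc is an essential arc of $Q$. This contradicts (A). ∎

### Anchors

Say that a finite union $K\subset F$ of disjoint closed discs is *absorbing* for $f$ if:

* each of its discs lies in the interior of a disc bounded by a level circle of $f|F$;
* conclusion (2) of Lemma 6 holds for all functions near $f|F$.

This condition is open in $f$. Absorbing sets exist when $f|F$ is mild. Any two lie in a third, namely the union of their enclosing discs. Call a copy $Q$ *clear* if it misses some absorbing set.

An *anchor* for $f$ is a pair $(Q,\gamma')$, where $Q$ is clear and $\gamma'$ is the inner boundary of a collar of $\gamma$ in $Q$, subject to one further condition.

> For all $f^*$ near $f$ and almost all $t$, all but at most 8 points of $\gamma'\cap\{f^*=t\}$ lie on level arcs of $f^*|Q$ that are essential in $Q$ and meet $\gamma'$ exactly twice.

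Being an anchor is also an open condition on $f$.

**Lemma 8.**

1. *Every clear copy, after an arbitrarily small perturbation, belongs to an anchor.*
2. *Any two anchors for $f$ are joined by a finite sequence of anchors in which consecutive surfaces $Q$ are disjoint.*
3. *Suppose $H(f)$ has genus at most $g$, and $(Q,\gamma')$ is an anchor. Let $F'\subset\operatorname{int}M_1$ be parallel to $F$ and meet $Q$ transversally, exactly in $\gamma'$. Then every essential level circle of $f|F'$ is within distance $R$ of $\gamma'$.*

*Proof.* (1) Perturb $Q$ so that $f|Q$ and $f|\gamma$ are Morse, with all their critical values distinct. Near a component of a level containing one of these critical points, a nearby level has at most four ends on $\gamma$. The argument for Lemma 6(2) therefore gives a finite union $L$ of disjoint half-discs, cut off from $Q$ by level arcs, that contains all but at most two of the inessential level arcs in each level. Enlarge $L$ slightly so that its frontier arcs lie at distinct regular values.

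Push $\gamma$ across $L$, and then slightly further into $Q$, to obtain $\gamma'$. Do this so that $f|\gamma'$ has a single nondegenerate critical point alongside each frontier arc, and is elsewhere $C^2$-close to $f|\gamma$.

A level of $f$ on $\overline{Q\setminus L}$ consists of:

* essential level arcs and level circles;
* at most two inessential level arcs other than frontier arcs;
* at most one further component, which contains a critical point of $f|Q$ or $f|\gamma$, or is a frontier arc.

Pass to a nearby level of a nearby function. Each of the essential arcs meets $\gamma'$ exactly twice, and the circles miss it. The last two items contribute at most four points of $\gamma'$ each. By compactness of the range of $f$, one sufficiently close choice of $\gamma'$, and then one neighbourhood of $f$, work for all levels.

(2) By (1), it suffices to find such a sequence of clear copies. Some copy misses an absorbing set that contains both given ones. So we may assume that the two given copies miss the same absorbing set $K$.

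Every copy near a given copy is disjoint from a fixed push-off of it. Subdividing an isotopy therefore joins our two copies by a sequence with consecutive terms disjoint. Perturb the intermediate terms to miss the centres of the discs of $K$. They then miss tiny discs about those centres. Expand the tiny discs to $K$ by an isotopy of $M_1$ supported near $K$. This fixes the first and last copies and moves all the others off $K$.

(3) Let $Q'$ be $Q$ with the collar removed. By (C2), the pair $(F',Q')$ is isotopic to $(F,Q)$, so Lemma 7 applies to it. Move the given circle slightly so that it lies in a generic level $\Sigma$. The genus hypothesis holds by (M2), and hypothesis (1) holds by the definition of an anchor.

For hypothesis (2), take disjoint discs in $\Sigma$ bounded by circles of $\Sigma\cap F'$ that meet $\gamma'$. With at most 8 exceptions, the boundary of such a disc $\delta$ meets an essential level arc $a\subset Q$ that crosses $F'$ exactly twice.

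At least one endpoint of $a$ lies in $\delta$. Otherwise the essential arc $a\cap Q'$ would lie in $\delta$ with both ends on $\partial\delta$, and would be homotopic into $F'$.

So $\delta$ contains a circle of $\Sigma\cap F$ that meets $\gamma$. This circle is null-homotopic in $M$, hence inessential in $F$. It is not contained in the absorbing set that $Q$ misses. There are at most 12 such circles, so there are at most $8+12=20$ discs. ∎

## 5. Proof of the theorem

Suppose that $H$ is stabilized.

**Step 1: a path of functions.** Choose a Morse function $f_0$ that has $F$ as a regular level and induces $H_1$ and $H_2$. The nearby levels on either side of $F$ give good cuts, with no change of function.

By (M3), $H(f_0)=H$. Reorder the critical values so that $H$ becomes a level. A pair of stabilizing discs lies in a ball, and we isotope that ball into $\operatorname{int}M_2$.

This gives a path of Morse functions $f_s$, $0\le s\le1$, with $H(f_s)=H$. The function $f_0$ has a good cut on each side of $F$. The function $f_1$ has discs as in Corollary 3 inside a ball $B\subset\operatorname{int}M_2$. These properties survive small perturbations, by (M1) and Lemma 4(2). Perturb the path so that every $f_s|F$ is mild.

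**Step 2: a moving product.** On the $M_1$ side, each $f_s$ has an anchor, and this remains an anchor for nearby $s$. Take a finite subcover of $[0,1]$, and insert the sequences of Lemma 8(2) in the overlaps. We obtain times $0=s_0<\dots<s_{m+1}=1$ and pairs $(Q^j,\gamma'_j)$ such that:

* $(Q^j,\gamma'_j)$ is an anchor for $f_s$ whenever $s\in[s_j,s_{j+1}]$;
* $Q^j\cap Q^{j+1}=\emptyset$.

Do the same in $M_2$, choosing the last anchor to miss $B$.

Take a thin product neighbourhood $P=F\times[-1,1]$ of $F=F\times\{0\}$, missing $B$, with its negative end in $M_1$. For each anchor, choose an ambient isotopy that slides $Q^j\cap\partial P$ along $Q^j$ to $\gamma'_j$. Take it to preserve $Q^j$ and to be supported near $Q^j$, away from $F$. Consecutive isotopies then have disjoint supports.

Perform the $j$th isotopy just before time $s_j$, and undo it just after time $s_{j+1}$. The first is already performed at $s=0$, and the last is never undone. Doing this on both sides carries $P$ to a smoothly varying product $P_s$, with fibres $F_{s,r}$, such that:

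* $F_{s,0}=F$ for every $s$;
* $P_1$ misses $B$;
* each end of $P_s$ satisfies the hypothesis of Lemma 8(3) for some anchor.

Perturb the path once more so that all the functions $f_s|F_{s,r}$ are mild. The anchors remain anchors. Identify curves on the fibres with curves on $F$ through the product.

For $r$ near $-1$, every essential level circle on $F_{s,r}$ is within $R$ of $\gamma_1$. This is Lemma 8(3), since moving the fibre slightly is equivalent to perturbing the function. The same holds for $r$ near $1$ and $\gamma_2$.

**Step 3: for each $s$, some fibre has a cut on each side, both supported in $P_s$.** Fix $s$. The set of $r\in[-1,1]$ for which $F\times(-1,r)\subset P_s$ supports a cut is open and omits $-1$. The corresponding set for $F\times(r,1)$ is open and omits $1$. Suppose these sets are disjoint. Then some $r_0$ lies in neither.

Apply Lemma 5 to $(-1,r_0)$ and $(r_0,1)$. For almost every $r$ we get an essential level circle $c_r\subset F_{s,r}$, and all these circles lie in just two levels of $f_s$. Any finitely many circles from one level can be pushed into a nearby regular level. That level has total genus at most $g$, so it contains at most $3g$ disjoint, nonparallel essential circles. Hence the $c_r$ represent at most $6g$ unoriented free homotopy classes in $M$.

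By Lemma 6(1) and compactness, some finite sequence of the $c_r$ starts within $R$ of $\gamma_1$, ends within $R$ of $\gamma_2$, and has consecutive terms at distance at most 9. Take a shortest such sequence. Its interior terms are pairwise non-isotopic in $F$, and are at distance more than $R$ from both $\gamma_1$ and $\gamma_2$.

No two interior terms are homotopic in $M$. To see this, make a homotopy transverse to $F$, remove its trivial circles of intersection, and cut it into singular annuli in $M_1$ and $M_2$. If none of these is essential, the two curves are homotopic in $F$. Otherwise the first essential one contradicts (A).

There are therefore at most $6g$ interior terms, and
$$d(\gamma_1,\gamma_2)\le 2R+9(6g+1)\le 58g+57+4\log_2q.$$
Even after the adjustment made for (A), the hypothesis gives $d(\gamma_1,\gamma_2)\ge60g+58+4\log_2q$. This contradiction completes Step 3.

**Step 4: propagation.** Call two cuts for $f_s$ a *flanking pair* if their supports lie strictly on opposite sides, in $M$, of some fibre of $P_s$. Flanking pairs exist for every $s$, by Step 3. The two cuts of a pair have the same type, by Lemma 4(1).

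All flanking pairs for $f_s$ have the same type. Indeed, suppose two pairs flank the fibres at $r\le r'$. The cut on the $M_1$ side of $F_{s,r}$ is disjoint from the cut on the $M_2$ side of $F_{s,r'}$, so Lemma 4(1) applies to them.

By Lemma 4(2), this common type is locally constant in $s$. It is good at $s=0$ by Step 1, so it is good at $s=1$.

Step 3 now gives a good cut for $f_1$ supported in $P_1$, and hence away from $B$. The two discs in $B$ are unaffected by this cut and lie on one side of its surface. Move their level slightly, if necessary, to keep it regular. By Corollary 3, the splitting of that side is stabilized. So the cut is bad, a contradiction. ∎

## 6. Two remarks

**Low genus splittings are amalgamations.** Steps 2 and 3, with the ball $B$ omitted, apply to a single Morse function whose splitting has genus at most $g$. They produce a cut. By (M3), under our distance hypothesis every such splitting of $M$ is an amalgamation along $F$. This recovers the theorem of Lackenby, Souto and Li in the present setting.

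**Gordon's conjecture.** If $F$ is a summing sphere, the same argument works without Section 4. Every product $F\times J$ supports a cut: some fibre is below, and another is above, a suitable value, and the compressions in Lemma 5 end with a level sphere separating them. Lemma 4 holds with "good" meaning "unstabilized on both sides", using Waldhausen's theorem on $S^3$ [W2] in place of (C1). Steps 1 and 4 then apply to a fixed collar of $F$.

## References

[B1] D. Bachman, *Heegaard splittings of sufficiently complicated 3-manifolds II: Amalgamation*, arXiv:0904.0485.

[B2] D. Bachman, *Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds*, Math. Ann. 355 (2013), 697–728.

[B3] D. Bachman, *Connected sums of unstabilized Heegaard splittings are unstabilized*, Geom. Topol. 12 (2008), 2327–2378.

[B4] D. Bachman, *Topological index theory for surfaces in 3-manifolds*, Geom. Topol. 14 (2010), 585–609.

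[B5] D. Bachman, *Barriers to topologically minimal surfaces*, arXiv:0903.1692.

[H] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001), 631–657.

[J] J. Johnson, *Bounding the stable genera of Heegaard splittings from below*, arXiv:0807.2866.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[La] M. Lackenby, *The Heegaard genus of amalgamated 3-manifolds*, Geom. Dedicata 109 (2004), 139–145.

[Lau] F. Laudenbach, *A proof of Reidemeister–Singer's theorem by Cerf's methods*, arXiv:1202.1130.

[Li] T. Li, *Heegaard surfaces and the distance of amalgamation*, Geom. Topol. 14 (2010), 1871–1919.

[QS] R. Qiu and M. Scharlemann, *A proof of the Gordon conjecture*, Adv. Math. 222 (2009), 2085–2106.

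[Sc] J. Schultens, *The classification of Heegaard splittings for (compact orientable surface)$\times S^1$*, Proc. London Math. Soc. 67 (1993), 425–448.

[So] J. Souto, *Distances in the curve complex and Heegaard genus*, preprint.

[ST] M. Scharlemann and A. Thompson, *Heegaard splittings of (surface)$\times I$ are standard*, Math. Ann. 295 (1993), 549–564.

[SW] J. Schultens and R. Weidmann, *Destabilizing amalgamated Heegaard splittings*, Geom. Topol. Monogr. 12 (2007), 319–334.

[W1] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.

[W2] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.
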